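# A short proof that balanced Parry words have automatic abelian complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turek proved that the abelian complexity of a $c$-balanced Parry word is computed by a finite automaton reading the greedy representation of $n$. We give a short, self-contained proof. Its key step uses only the fact that a nonnegative matrix preserves componentwise inequalities. The proof applies to every balanced fixed point of a substitution in which all letters recur, and it constructs the automaton without knowledge of $c$.

## 1. Introduction

### Definitions

Let $A$ be a finite alphabet containing the letter $0$. Let $\varphi:A^*\to A^*$ be a nonerasing morphism such that $\varphi(0)$ begins with $0$ and has length at least $2$. Let $\mathbf u=u_0u_1\cdots$ be its fixed point beginning with $0$. Put $\mathbf u[i,j)=u_i\cdots u_{j-1}$ and $U_k=|\varphi^k(0)|$.

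The *Parikh vector* of a word $w$ is the row vector $\Psi(w)=(|w|_a)_{a\in A}$. Vectors are compared componentwise, and $\mathbf 1$ is the all-ones vector. Define
$$
P(n)=\Psi(\mathbf u[0,n)),\qquad R(n)=\{P(i+n)-P(i)-P(n): i\ge 0\}.
$$
Thus $R(n)$ is Turek's set of *relative Parikh vectors* of factors of length $n$. It determines the *abelian complexity* and the *balance function*:
$$
\rho^{\rm ab}(n)=\#R(n),\qquad B(n)=\max_{v,v'\in R(n)}\|v-v'\|_\infty .
$$
The word $\mathbf u$ is *$c$-balanced* if $B(n)\le c$ for all $n$, and *balanced* if this holds for some $c$. Since $R(n)$ contains the zero vector, $c$-balance implies $\|v\|_\infty\le c$ for all $v\in R(n)$.

In the factorization $\mathbf u=\varphi(u_0)\varphi(u_1)\cdots$, the block $\varphi(u_n)$ occupies the positions
$$
n*d:=|\varphi(\mathbf u[0,n))|+d,\qquad 0\le d<|\varphi(u_n)|.
$$
We call them the *children* of $n$. Every position has exactly one parent. We have $0*0=0$, and every other position is larger than its parent. The *Dumont–Thomas representation* [4] records the path from $0$:
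$$
\operatorname{rep}(0)=\varepsilon,\qquad \operatorname{rep}(n*d)=\operatorname{rep}(n)\,d\quad\text{if } n*d\ne0 .
$$

### Results

**Theorem 1.** *Suppose that $\mathbf u$ is balanced and that every letter of $A$ occurs infinitely often in $\mathbf u$. Then there is a deterministic finite automaton with output which, on input $\operatorname{rep}(n)$, outputs $R(n)$. It can be computed from $\varphi$ alone.*

**Corollary 2** (Turek [10]). *Let $\mathbf u$ be a $c$-balanced Parry word, simple or non-simple. Then $R(n)$ is computed by an effectively constructible finite automaton reading the greedy (normal) $U$-representation of $n$. The same holds for $\rho^{\rm ab}(n)$, for $B(n)$, and, with the appropriate output map, for every other function of $R(n)$.*

Section 2 proves Theorem 1. Section 3 deduces Corollary 2 from two classical facts about Parry words, both of which we reprove.

### Previous proofs

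I know of two routes to results of this kind.

1. Turek's proof [10] follows each factor of length exactly $n$, together with a window of $2L+1$ letters around its right end. It uses two auxiliary constants, a bound from [9] on first occurrences of factors, a transition rule with three cases, and estimates showing that the window is wide enough. A separate algorithm, which needs a value of $c$, then finds the states.

2. Shallit [8] used the translation of first-order logic into automata to prove that bounded abelian complexity of an automatic sequence is automatic. His argument is short, but it assumes that automata already recognize addition and the graph of $n\mapsto P(n)$. Carton, Couvreur, Delacourt and Ollinger [1] construct these automata under a Pisot condition on the characteristic polynomial, using estimates on its roots. Couvreur et al. [2] combine the two results for Pisot substitutions. To obtain Corollary 2 this way, one must also derive the spectral condition from balance. Shallit's criterion has also been applied to Parikh-collinear morphisms [7].

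### What is new

We keep Turek's plan of attaching to $n$ a finite set $S(n)$ that is updated digit by digit. Our bookkeeping by letters and a difference of Parikh vectors resembles the templates in [3] and the states of the addition automata in [1].

The new ingredient is the rule for what to keep in $S(n)$. We allow factors of all lengths, and discard one only when it is too long, or too short, *in every letter at once*. This rule contains no constants and is compatible with $\varphi$ by monotonicity. No windows, occurrence bounds, eigenvalues or logic are needed. To my knowledge, Theorem 1 in this generality is also new.

## 2. Proof of Theorem 1

Let $M$ be the nonnegative matrix with rows $\Psi(\varphi(a))$, so that $\Psi(\varphi(w))=\Psi(w)M$. Let $\varphi(a)_d$ be the letter in position $d$ of $\varphi(a)$, counting from $0$. Let $\pi(a,d)$ be the Parikh vector of the $d$ letters before it.

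If $N=n*d$, then $\mathbf u[0,N)$ is $\varphi(\mathbf u[0,n))$ followed by the first $d$ letters of $\varphi(u_n)$. Also, $\mathbf u[0,N+1)$ is a prefix of $\varphi(\mathbf u[0,n+1))$. Hence
$$
u_N=\varphi(u_n)_d,\qquad P(N)=P(n)M+\pi(u_n,d), \tag{1}
$$
$$
P(n)M\le P(N),\qquad P(N+1)\le P(n+1)M. \tag{2}
$$

Call a triple $(i,j,n)$ of nonnegative integers

- *long* if $P(j)\ge P(i+1)+P(n+1)$;
- *short* if $P(j+1)\le P(i)+P(n)$;
- *near* otherwise.

Summing coordinates shows that every triple with $j=i+n$ is near. The *children* of $(i,j,n)$ are the triples $(i*s,\,j*t,\,n*d)$, so each triple has exactly one parent.

**Lemma 3.** *The parent of a near triple is near.*

*Proof.* Let $(I,J,N)$ be a child of $(i,j,n)$. We use (2) and $M\ge0$. If $(i,j,n)$ is long, then
$$
P(J)\ge P(j)M\ge P(i+1)M+P(n+1)M\ge P(I+1)+P(N+1),
$$
so the child is long. If $(i,j,n)$ is short, then
$$
P(J+1)\le P(j+1)M\le P(i)M+P(n)M\le P(I)+P(N),
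$$
so the child is short. ∎

The *type* of $(i,j,n)$ is
$$
(a,b,g,v)=\bigl(u_i,\;u_j,\;u_n,\;P(j)-P(i)-P(n)\bigr).
$$
The triple is long exactly when $v\ge\Psi(a)+\Psi(g)$, and short exactly when $v\le-\Psi(b)$. So we may speak of *near types*. By (1), the child $(i*s,\,j*t,\,n*d)$ has type
$$
\bigl(\varphi(a)_s,\;\varphi(b)_t,\;\varphi(g)_d,\;vM+\pi(b,t)-\pi(a,s)-\pi(g,d)\bigr). \tag{3}
$$

**Lemma 4.** *Near triples have only finitely many types.*

*Proof.* Let $\mathbf u$ be $c$-balanced. Every letter occurs infinitely often, so there is $K$ with $P(K)\ge(2c+2)\mathbf 1$. By balance, every factor of length at least $K$ has Parikh vector at least $(c+2)\mathbf 1$.

Let $(i,j,n)$ have type $(a,b,g,v)$, and put $r=j-i-n$. Then
$$
v=\bigl[P(j)-P(i+n)\bigr]+\bigl[P(i+n)-P(i)-P(n)\bigr].
$$
The first bracket is the Parikh vector of a factor of length $|r|$, taken with the sign of $r$. The second lies in $R(n)$, so its entries lie in $[-c,c]$. If $r\ge K$, then $v\ge2\cdot\mathbf 1$ and the triple is long. If $r\le-K$, then $v\le-2\cdot\mathbf 1$ and the triple is short. So a near triple has $|r|<K$, and hence $\|v\|_\infty<K+c$. ∎

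**The automaton.** Let $S(n)$ be the set of types of near triples $(i,j,n)$, where $i,j\ge0$. By Lemma 4 there are only finitely many different sets $S(n)$. These sets and $\varnothing$ are the states, and $S(0)$ is the initial state. The input digits are the integers $0\le d<\max_a|\varphi(a)|$.

For a set $X$ of types, let $\delta(X,d)$ consist of those types (3) that are near, where $(a,b,g,v)$ ranges over the elements of $X$ with $d<|\varphi(g)|$, and $0\le s<|\varphi(a)|$, $0\le t<|\varphi(b)|$. Then
$$
\delta(S(n),d)=S(n*d)\qquad\text{for } 0\le d<|\varphi(u_n)|. \tag{4}
$$
Indeed, each element of the left side is the type of a near triple $(i*s,\,j*t,\,n*d)$. Conversely, each near triple $(I,J,n*d)$ is a child of a near triple $(i,j,n)$, by Lemma 3. All other transitions lead to $\varnothing$.

By (4) and induction, the input $\operatorname{rep}(n)$ leads from $S(0)$ to $S(n)$. The coordinates of $P(j)-P(i)-P(n)$ sum to $j-i-n$, and all triples with $j=i+n$ are near. Therefore
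$$
R(n)=\{v:\ (a,b,g,v)\in S(n),\ \text{the coordinates of $v$ sum to }0\}.
$$
This depends only on the state $S(n)$, and we take it as the output.

**Computing the automaton.** Let $X_0$ contain just the type of $(0,0,0)$, and put $X_{k+1}=\delta(X_k,0)$. The positions below $U_{k+1}$ are exactly the children of the positions below $U_k$. So the argument for (4) shows that $X_k$ is the set of types of near triples $(i,j,0)$ with $i,j<U_k$.

The sets $X_k$ therefore increase to the finite set $S(0)$, and $X_k=S(0)$ as soon as $X_{k+1}=X_k$. Starting from $S(0)$, apply $\delta$ until no new state appears. This procedure uses only $\varphi$. Theorem 1 is proved. ∎

## 3. Parry words

Let $\beta>1$ be a Parry number, meaning that the Rényi expansion of $1$ in base $\beta$ is finite or ultimately periodic. The associated *Parry word* is the fixed point of the following substitution [5, 10]. Every letter $a$ except the last has image $0^{\alpha_a}(a+1)$.

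- **Simple case.** The expansion is $\alpha_0\cdots\alpha_{m-1}$ with $\alpha_{m-1}\ge1$. The alphabet is $\{0,\dots,m-1\}$, and the last letter has image $0^{\alpha_{m-1}}$.
- **Non-simple case.** The expansion is $\alpha_0\cdots\alpha_{m-1}(\alpha_m\cdots\alpha_{m+p-1})^\omega$, with a nonzero digit in the period. The alphabet is $\{0,\dots,m+p-1\}$, and the last letter has image $0^{\alpha_{m+p-1}}m$.

In both cases we can write $\varphi(a)=0^{z(a)}a'$, where $a'$ is a single letter. Put $Z(a)=z(a)z(a')z(a'')\cdots$. Then $Z(0)$ is the quasi-greedy expansion of $1$: it is $(\alpha_0\cdots\alpha_{m-2}(\alpha_{m-1}-1))^\omega$ in the simple case and the Rényi expansion in the other. Each $Z(a)$ is a shift of $Z(0)$. Parry's condition on the exponents [6] therefore gives
$$
Z(a)\le_{\rm lex}Z(0)\qquad\text{for all } a\in A. \tag{5}
$$

The next lemma is classical [4, 5], and [10] takes these facts as background. We include a proof for completeness.

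**Lemma 5.** *In a Parry word, (a) every letter occurs infinitely often, and (b) $\operatorname{rep}(n)$ is the greedy $U$-representation of $n$.*

*Proof.* (a) Draw an arrow from each letter to the letters of its image. This graph is strongly connected, since it contains the arrows $a\to a+1$ and a path from the last letter to $0$. Some letter occurs infinitely often in $\mathbf u=\varphi(\mathbf u)$, and this property passes along arrows.

(b) We first show by induction on $k$ that $Z(a)\le_{\rm lex}Z(b)$ implies $|\varphi^k(a)|\le|\varphi^k(b)|$. This is clear for $k=0$. For the inductive step, use
$$
|\varphi^{k+1}(a)|=z(a)U_k+|\varphi^k(a')|.
$$
If $z(a)=z(b)$, apply the induction hypothesis to $a'$ and $b'$. If $z(a)<z(b)$, apply it to $a'$ and $0$, as (5) allows, to get
$$
|\varphi^{k+1}(a)|\le(z(a)+1)U_k\le|\varphi^{k+1}(b)|.
$$
In particular, $|\varphi^k(a)|\le U_k$ for all $a$ and $k$.

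Now let $n\ge1$ and $\operatorname{rep}(n)=d_{k-1}\cdots d_0$, so that $d_{k-1}\neq0$. Let $n_\ell$ be the $\ell$-th ancestor of $n$, with $n_0=n$ and $n_k=0$. Every proper prefix of an image $\varphi(a)$ is a power of $0$, so $\mathbf u[0,n_\ell)=\varphi(\mathbf u[0,n_{\ell+1}))\,0^{d_\ell}$ for $\ell<k$. Iterating and taking lengths gives
$$
n=|\varphi^\ell(\mathbf u[0,n_\ell))|+\sum_{h<\ell}d_hU_h\qquad(0\le\ell\le k).
$$
The sum is the offset of position $n$ within the block $\varphi^\ell(u_{n_\ell})$ that contains it, so it is less than $U_\ell$. Thus
$$
n=\sum_{h<k}d_hU_h,\qquad \sum_{h<\ell}d_hU_h<U_\ell\quad(0\le \ell\le k).
$$
These conditions characterize the greedy representation. ∎

*Proof of Corollary 2.* By Lemma 5(a), Theorem 1 applies. By Lemma 5(b), its automaton reads the greedy $U$-representation. Composing the output with cardinality gives $\rho^{\rm ab}(n)$. Composing it with the $\ell^\infty$-diameter gives $B(n)$, and any other function of $R(n)$ is obtained in the same way. ∎

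## 4. Remarks

**The construction halts exactly on balanced words.** Assume that every letter recurs. Balance was used only in Lemma 4, so (4) and the description of $X_k$ hold without it. If the procedure halts, there are finitely many sets $S(n)$, each finite, and so $B$ is bounded. The optimal balance constant is then the largest diameter of an output $R(n)$.

**An example.** For the Fibonacci substitution $0\mapsto01$, $1\mapsto0$, the initial state consists of six types $(a,b,0,v)$, with $(a,b,v)$ equal to
$$
(0,0,(0,0)),\quad(1,1,(0,0)),\quad(0,0,(1,0)),\quad(0,1,(1,0)),\quad(1,0,(0,1)),\quad(0,0,(1,1)).
$$
Applying (3) with $d=1$ and keeping the vectors with coordinate sum zero gives $R(1)=\{(0,0),(-1,1)\}$, as expected.
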